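# Bending and breakup of stripes in a plant root hair initiation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localised stripes of a generalised Schnakenberg system for root hair initiation are studied in the semi-strong interaction regime. Their transverse instability has previously been described, for a single stripe, by a formally derived non-local eigenvalue problem (NLEP). Here the unstable spectrum of the full system is determined rigorously, for any number of stripes and any positive auxin profile. The NLEP is found to give the wrong lower edge for the instability band of an interior stripe. The auxin gradient couples bending to breakup, so that the true band begins strictly earlier and no eigenvalue crosses zero at the NLEP threshold. For high auxin levels the NLEP threshold diverges, while the true edge tends to a constant. The fastest growing mode is obtained in closed form. Finally, a single stripe is shown to be stable below a critical cell width and unstable above it, with a supercritical pitchfork at the transition.

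## 1. Introduction

Breña-Medina, Avitabile, Champneys and Ward [1] investigated how stripes turn into spots in a model of root hair initiation due to Payne and Grierson [2]. In an epidermal root cell of *Arabidopsis thaliana*, the site of the future hair is marked by a patch of active ROP. This is a small G-protein whose activation is thought to be promoted by the hormone auxin. The 1D analysis in [3] represents the patch by a spike, which becomes a stripe on a 2D cell surface.

The concentrations $U$ and $V$ of active and inactive ROP satisfy
$$
\begin{aligned}
U_t&=\varepsilon^2\Delta U+\alpha(x)U^2V-U+\frac{V}{\tau\gamma},\\
\tau V_t&=D\Delta V-V+1-\tau\gamma\left(\alpha(x)U^2V-U\right)-\beta\gamma U
\end{aligned}\tag{1.1}
$$
on $(0,1)\times(0,\ell)$, with homogeneous Neumann conditions. We allow any smooth positive auxin profile $\alpha$; the choice in [1] is $e^{-\nu x}$ with $\nu>0$. The parameter $\gamma$ is inversely proportional to the auxin level $k_2$, and the underlying rate constants force $\tau>\beta>0$. As in [1], we put $D=D_0/\varepsilon$ and let $\varepsilon\to0$ with $D_0,\tau,\beta,\gamma$ fixed. We do not rescale $y$, so our width $\ell$ and transverse wavenumber $m$ are $s^{-1/2}$ and $\sqrt s\,m$ in the notation of [1].

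The main analytical result of [1] concerns one interior or one boundary stripe. An NLEP is derived formally and shown to have a unique unstable eigenvalue in a band $m_{\rm low}<m<m_{\rm up}$. The $O(\varepsilon^2)$ zigzag eigenvalues are set aside. Multiple stripes and the most unstable mode are treated numerically. The sequel [4] deals with the spots that form afterwards.

Stripes in homogeneous media have been analysed by Doelman and van der Ploeg [5] and Kolokolnikov, Sun, Ward and Wei [6] for the Gierer–Meinhardt system. Zigzag and breakup thresholds for the Schnakenberg system were derived asymptotically in [7]. Moyles, Tse and Ward [8] studied the dominant mode, with its $\varepsilon^{-2/3}$ scaling, for kinetics whose NLEP is explicitly solvable; (1.1) is not of that type. In 1D, rigorous reductions for Schnakenberg spikes are due to Iron, Wei and Winter [9] and, with heterogeneity, Ishii and Kurata [10]. Our existence proof follows their Lyapunov–Schmidt approach.

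We work with (1.1) itself and treat amplitude and position perturbations together. This gives four results.

1. We find the large and small unstable eigenvalues of every non-degenerate $N$-stripe state (Proposition 3.1).
2. For an interior stripe in a gradient, the band extends down to a wavenumber $m_{\rm zig}<m_{\rm low}$. The ratio $m_{\rm low}/m_{\rm zig}$ can be arbitrarily large, and a single wavenumber can carry two unstable eigenvalues (Proposition 3.2).
3. The most unstable wavenumber and its growth rate have explicit asymptotics (Proposition 4.1).
4. A single stripe loses stability at a sharp critical width, where stable modulated states bifurcate (Proposition 4.2).

The paper is arranged as follows. Stripes are constructed in §2 and their spectrum is analysed in §3. In §4 we draw the consequences for spot formation, and §5 contains concluding remarks.

## 2. Localised stripes

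Set
$$
U=\frac{u}{\varepsilon\beta\gamma},\quad V=\frac{\varepsilon v}{D_0},\quad z=v+\varepsilon\theta u,\quad a=\frac{\alpha}{\beta\gamma D_0},\quad \theta=\frac\tau\beta,\quad \omega=\frac{\tau}{D_0},\quad \varrho=\frac{\beta}{\tau D_0}.
$$
Adding $\tau\gamma$ times the first equation of (1.1) to the second gives the equivalent system
$$
u_t=\varepsilon^2\Delta u+F(x,u,z),\qquad \varepsilon\omega z_t+\varepsilon^{-1}\theta_\varepsilon u_t=\Delta z+1-\varepsilon^{-1}u, \tag{2.1}
$$
where $F=(au^2+\varepsilon^2\varrho)(z-\varepsilon\theta u)-u$ and $\theta_\varepsilon=\theta(1-\varepsilon^3\omega)$.

Let $w(\xi)=\frac32\operatorname{sech}^2(\xi/2)$ and $L_0=\partial_\xi^2-1+2w$. Then $L_0w=w^2$, and on the real line
$$
\textstyle\int w=\int w^2=6,\qquad \int w^3=\frac{36}5,\qquad \int w_\xi^2=\frac65 .
$$
The operator $L_0$ has simple eigenvalues $5/4$ and $0$, with eigenfunctions $\Psi=w^{3/2}$ and $w_\xi$. The rest of its spectrum lies in $(-\infty,-3/4]$.

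Take positions $0\le x_1<\dots<x_N\le1$ and values $v_j>0$. Let $J$ be the set of indices of interior points, and $n=|J|$. Put $\iota_j=1$ for $j\in J$ and $\iota_j=1/2$ otherwise. For a boundary stripe, inner profiles are even and are integrated over a half-line. Define
$$
a_j=a(x_j),\quad u_j(\xi)=\frac{w(\xi)}{a_jv_j},\quad q_j=\frac{6\iota_j}{a_jv_j},\quad \sigma_j=\frac{v_j}{q_j},\quad p_j=-\frac{a'(x_j)}{a_j}.
$$
Primes denote $x$-derivatives. We write $[\cdot]_j$ for the jump at $x_j$ and $\{\cdot\}_j$ for the mean of the two one-sided limits.

Let $\bar z$ be the continuous function with $\bar z(x_1)=v_1$ and $\bar z'=-x+\sum_{x_j<x}q_j$. We call the configuration an *equilibrium* if
$$
\sum_jq_j=1,\qquad \bar z(x_j)=v_j\quad(j\ge2),\qquad \{\bar z'\}_j=p_jv_j\quad(j\in J). \tag{2.2}
$$
It is *non-degenerate* if the Jacobian of these $N+n$ equations, with respect to the $v_j$ and the interior $x_j$, is invertible. We fix such an equilibrium.

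When $N=1$ we call the position $x_0$ and drop the other indices. A boundary stripe at $x_0=0$ has $v=\sigma=3/a(0)$ and is always non-degenerate. An interior stripe has
$$
v=\sigma=6/a(x_0),\qquad \tfrac12-x_0=p\sigma, \tag{2.3}
$$
as in [3]. It is non-degenerate precisely when
$$
Z_0:=2(\log a)''(x_0)-2p^2-2/\sigma\ne0 .
$$
Note that $Z_0<0$ for every log-concave profile, including $e^{-\nu x}$.

Choose smooth cut-offs $\chi_j$ with disjoint supports, equal to $1$ near $x_j$ and to $0$ near any endpoint other than $x_j$. Put $\xi_j=(x-x_j)/\varepsilon$ and $\bar u=\sum\chi_ju_j(\xi_j)$.

The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\|\cdot\|_1$ refer to $L^2$ and $L^1$ on $(0,1)$ with the measure $d\xi=dx/\varepsilon$. The norm $\|\phi\|_H=\|\phi\|+\|\varepsilon^2\phi''\|$ controls $\|\phi\|_\infty$. With $d(x)=\min_j|x-x_j|$, we also use
$$
\varpi=e^{-d/2\varepsilon}+\varepsilon^2,\qquad \|\phi\|_X=\sup|\phi|/\varpi .
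$$
Observe that $\|\varpi\|_1=O(1)$ and $\|d\varpi\|_1=O(\varepsilon)$.

Two standard linear facts will be needed.

**(K)** Let $\Re\Lambda\ge-1/4$. After even periodic extension, the Neumann inverse of $1+\Lambda-\varepsilon^2\partial_x^2$ is convolution with $e^{-\kappa|\xi|}/2\kappa$, where $\kappa=\sqrt{1+\Lambda}$ and $\Re\kappa\ge\sqrt3/2$. It is therefore uniformly bounded on $X$ and from $L^1$ to $L^\infty$. Its norm on $L^1$ is at most $\sqrt2/|1+\Lambda|$.

**(S)** The Neumann operator $\bar L=\varepsilon^2\partial_x^2-1+2\sum\chi_jw(\xi_j)$ has widely separated wells. By localisation, its spectrum above $-1/2$ consists of $N$ eigenvalues exponentially close to $5/4$ and $n$ exponentially close to $0$. Up to exponentially small errors, the spectral subspaces are spanned by the $\chi_j\Psi(\xi_j)$ and by the $\chi_jw_\xi(\xi_j)$, $j\in J$.

**Proposition 2.1.** *For small $\varepsilon$, system (2.1) has a steady state $(u,z)(x)$ with $u,v>0$. After an $O(\varepsilon^{1/2})$ adjustment of the $v_j$ and the interior $x_j$, it satisfies*
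$$
z(x_j)=v_j,\qquad \|u-\bar u\|_H\le C\varepsilon,\qquad u+\varepsilon|u'|+\varepsilon^2|u''|\le C\varpi . \tag{2.4}
$$

**Proof.** Take parameters near the equilibrium and write $u=\bar u+\phi$. Define
$$
Y(x)=v_1+\int_{x_1}^x\Big(-t+\varepsilon^{-1}\int_0^tu\,dx\Big)dt,\qquad \tilde z=Y+\sum_j\chi_j\,\big(v_j-Y(x_j)\big),
$$
and write $\varepsilon^2u''+F(x,u,\tilde z)=\bar L\phi+\mathcal R(\phi)$. Since $\tilde z(x_j)=v_j$, we have $\|\mathcal R(0)\|=O(\varepsilon)$.

A change $\delta\phi$ alters $\tilde z$ by at most $Cd\,\|\delta\phi\|_1\le C\varepsilon^{-1/2}d\,\|\delta\phi\|$. On a ball $\|\phi\|_H\le C\varepsilon$ we also have $\|dF_z\|=O(\varepsilon)$, and the local terms of $\mathcal R$ have Lipschitz constant $O(\varepsilon)$. Thus $\mathcal R$ has Lipschitz constant $O(\varepsilon^{1/2})$ there.

By (S) and the contraction principle, we can solve $\bar L\phi+\mathcal R(\phi)=0$ modulo the functions $\chi_jw_\xi$, $j\in J$, with $\phi$ orthogonal to them. The solution is $O(\varepsilon)$ in $H$ and continuous in the parameters.

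It remains to impose
$$
\int u\,d\xi=1,\qquad Y(x_j)=v_j\quad(j\ge2),\qquad \varepsilon^{-1}\langle\bar L\phi+\mathcal R(\phi),\chi_jw_\xi\rangle=0\quad(j\in J).
$$
When $\phi=0$, the function $\tilde z'-\{\bar z'\}_j$ is odd near $x_j$, up to exponentially small terms. Integration by parts then shows that the last expression equals
$$
-\frac{12a_j}{5(a_jv_j)^2}\left(\{\bar z'\}_j-p_jv_j\right)+O(\varepsilon^{1/2}).
$$
Up to non-zero factors, the remaining equations are therefore a continuous $O(\varepsilon^{1/2})$ perturbation of (2.2). Brouwer's theorem gives a solution, and we set $z=Y$.

Now $z\to\bar z$ uniformly, and $\bar z\ge\min v_j$ by piecewise concavity and the end conditions. Hence $v>0$. The right side of $(1-\varepsilon^2\partial_x^2)u=(au^2+\varepsilon^2\varrho)v$ is positive and $O(\varpi)$. Positivity of $u$ and the pointwise bounds follow from the kernel in (K). ∎

From now on, inner variables and $\varpi$ are centred at the adjusted positions. Limiting quantities are evaluated at the equilibrium. By (2.4), $z'$ is bounded, and for $j\in J$
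$$
z'(x_j+\varepsilon\xi)\to p_jv_j+\int_0^\xi u_j . \tag{2.5}
$$

## 3. Transverse instabilities of localised stripes

A perturbation $e^{\lambda t}\cos(my)(\varphi,\zeta)$ of $(u,z)$ satisfies the Neumann problem
$$
(L-\Lambda)\varphi+F_z\zeta=0,\qquad \zeta''-k^2\zeta=\varepsilon^{-1}b\,\varphi, \tag{3.1}
$$
where
$$
L=\varepsilon^2\partial_x^2+F_u,\quad \Lambda=\lambda+\varepsilon^2m^2,\quad k^2=m^2+\varepsilon\omega\lambda,\quad b=1+\theta_\varepsilon\lambda .
$$
We treat $m\ge0$ as a continuous variable. On the rectangle it is a multiple of $\pi/\ell$.

To state the result we need four matrices. Given $\boldsymbol\zeta\in\mathbb C^N$ and $\mathbf h\in\mathbb C^J$, put $h_j=0$ for $j\notin J$ and solve
$$
\bar\zeta''=m^2\bar\zeta\quad(x\ne x_j),\qquad \bar\zeta(x_j^\pm)=\zeta_j\pm\tfrac12q_jh_j, \tag{3.2}
$$
with a Neumann condition at any endpoint that carries no stripe. In a jump at an endpoint, the exterior derivative counts as zero. Define $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ by
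$$
\begin{aligned}
(\mathcal A\boldsymbol\zeta+\mathcal B\mathbf h)_j&=-\sigma_j[\bar\zeta']_j, &&1\le j\le N,\\
(\mathcal C\boldsymbol\zeta+\mathcal D\mathbf h)_j&=\Big(\frac{2a''(x_j)}{a_j}-4p_j^2-\frac2{v_j}-m^2\Big)h_j+\frac2{v_j}\left(p_j\zeta_j-\{\bar\zeta'\}_j\right), &&j\in J.
\end{aligned}\tag{3.3}
$$

We have $\mathcal A=\operatorname{diag}(\sigma_j)\mathcal S$, where $\mathcal S$ is symmetric, tridiagonal and irreducible. Its quadratic form is the minimum of $\int_0^1(g'^2+m^2g^2)\,dx$ subject to $g(x_j)=\zeta_j$. Hence $\mathcal A$ has simple eigenvalues $0\le\eta_1(m)<\dots<\eta_N(m)$, each increasing strictly to infinity with $m$.

Finally, with resolvents acting on even functions, let
$$
E(\lambda)=\frac{1+\theta\lambda}{6}\int_{\mathbb R}(L_0-\lambda)^{-1}w^2\,d\xi .
$$
Lemma 3.1 below shows that for $\eta\ge1$ the equation $E(\lambda)=\eta$ has a unique root $\lambda_*(\eta)\in[0,5/4)$. Eigenvalues are always counted with algebraic multiplicity.

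**Proposition 3.1.** *As $\varepsilon\to0$, the spectrum of (3.1) has the following properties.*

*(I) Let $m\to m_0<\infty$. For some $\delta>0$, the eigenvalues in $\Re\lambda\ge-\delta$ consist of one tending to $\lambda_*(\eta_j(m_0))$ for each $j$ with $\eta_j(m_0)\ge1$, and $n$ more tending to zero. Those with positive limit are real and simple.*

*(II) If in addition no $\eta_j(m_0)$ equals $1$, then the $n$ small eigenvalues, divided by $\varepsilon^2$, converge to the eigenvalues of*
$$
\mathcal Z(m_0)=\mathcal D+\mathcal C(I-\mathcal A)^{-1}\mathcal B .
$$

*(III) There is an $M$ such that, uniformly for $M\le m\le2/\varepsilon$, there are $N$ eigenvalues*
$$
\lambda_j=\frac54-\varepsilon^2m^2-\frac{c_j}{m}+O(\varepsilon+m^{-2}),\qquad c_j=\frac{225\pi^2}{4096}\,\frac{1+5\theta/4}{\iota_j\sigma_j}. \tag{3.4}
$$
*All other eigenvalues for these $m$, and all eigenvalues for $m>2/\varepsilon$, have negative real part.*

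The proof occupies §§3.1–3.3.

### 3.1. Preliminary estimates

For one stripe, $E(\lambda)=\eta_1(m)$ is equivalent to the NLEP of [1] with $\varepsilon m$ neglected. Our first lemma repeats the winding number argument used there and includes the borderline cases.

**Lemma 3.1.** *For $0\le\eta<1$, the equation $E(\lambda)=\eta$ has no root in $\Re\lambda\ge0$. For $\eta\ge1$ it has exactly one. This root is simple, lies in $[0,5/4)$, and vanishes only for $\eta=1$. Moreover $E(0)=1$ and $E'(0)=\theta+1/2$.*

**Proof.** Let $\mathcal F(\lambda)=\frac16\int w(L_0-\lambda)^{-1}w^2$. Integrating $(L_0-\lambda)\Phi=w^2$ gives $E=(1+\theta\lambda)(2\mathcal F-1)/(1+\lambda)$. We therefore count the zeros of
$$
g(\lambda)=2\mathcal F(\lambda)-1-\eta\,\frac{1+\lambda}{1+\theta\lambda}.
$$
From $L_0w=w^2$ and $L_0(w+\xi w_\xi/2)=w$ we get $\mathcal F(0)=1$ and $\mathcal F'(0)=3/4$. The only pole of $\mathcal F$ in $\Re\lambda\ge0$ is simple and lies at $5/4$, with $\mathcal F\to+\infty$ from the left. Ward and Wei [11, Proposition 3.2] proved that $\Im\mathcal F(it)>0$ for $t>0$.

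Since $\theta>1$, it follows that $\Im g(it)>0$ for $t>0$. Also $g(\infty)<0$ and $g(0)=1-\eta$. The argument principle gives no zero for $\eta<1$ and one for $\eta>1$. The latter lies in $(0,5/4)$ because $g$ changes sign there. For $\eta=1$ the origin is a simple zero. There is no zero in $\Re\lambda>0$, because it would persist for $\eta$ slightly below $1$. ∎

**Lemma 3.2.** *Every eigenvalue with $\Re\lambda\ge-1/4$ satisfies $|\lambda|+\varepsilon^2m^2\le C$. If $m$ stays bounded as $\varepsilon\to0$, no sequence of eigenvalues tends to $5/4$.*

**Proof.** With $\psi=\zeta-\varepsilon\theta\varphi$, problem (3.1) becomes
$$
\begin{aligned}
(1+\Lambda-\varepsilon^2\partial_x^2)\varphi&=2auv\varphi+F_z\psi,\\
\psi''-k^2\psi&=\varepsilon^{-1}\left[\theta F_z\psi+(1-\theta+2\theta auv)\varphi\right].
\end{aligned}
$$
Testing the second equation with $\psi$ and taking real parts gives
$$
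\int|\psi'|^2dx+\theta\int F_z|\psi|^2d\xi\le C\|\psi\|_\infty\|\varphi\|_1+C\varepsilon\|\psi\|_\infty^2 .
$$
The left side dominates a fixed multiple of $\|\psi\|_\infty^2$, because $F_z>0$ and $\int F_z\,d\xi$ is bounded below. We may thus normalise $\|\varphi\|_1=1$, and $\psi$ is then bounded in $H^1(0,1)$.

Applying (K) to the first equation yields $|1+\Lambda|\le C$, which is the first claim. It also yields $\|\varphi\|_\infty\le C$, and then $\|\varphi\|_X\le C$.

Suppose that $\lambda\to5/4$ and $m\to m_0$. Along a subsequence, $\zeta\to\zeta_\infty$ uniformly and $\varphi(x_j+\varepsilon\xi)\to\Phi_j$, where $\sum\int|\Phi_j|=1$ and
$$
(L_0-\tfrac54)\Phi_j=-a_ju_j^2\,\zeta_\infty(x_j).
$$
Pairing with $\Psi$ shows that $\zeta_\infty(x_j)=0$, so $\Phi_j$ is a multiple of $\Psi$. Away from the stripes $\zeta_\infty''=m_0^2\zeta_\infty$, whence $\zeta_\infty\equiv0$. The weak limit of the second equation in (3.1) now gives $\int\Phi_j=0$ for every $j$. This is a contradiction. ∎

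Let $t_j=\varepsilon\chi_ju'$ for $j\in J$. Differentiating the steady equation gives
$$
Lt_j=-\varepsilon\chi_j(F_zz'+F_x)+\varepsilon^3(\chi_j''u'+2\chi_j'u''), \tag{3.5}
$$
and the last term is $O(\varepsilon^3)$ pointwise. In particular $\|Lt_j\|_X=O(\varepsilon)$.

By (2.4), $L-\bar L$ is multiplication by an $O(\varepsilon)$ function. If $e_j$ denotes $\chi_j\Psi(\xi_j)$ normalised in $L^2$, then $\|(L-\frac54)e_j\|_X=O(\varepsilon)$.

**Lemma 3.3.** *Let $Q$ be the orthogonal projection onto the complement of the $t_j$. Then $(QLQ-\Lambda)^{-1}$ is bounded on $QX$, uniformly for small $\varepsilon$ and for $\Lambda$ in compact subsets of $\{\Re\Lambda\ge-1/4\}\setminus\{5/4\}$. With the $e_j$ in place of the $t_j$, the same holds for $|\Lambda-5/4|\le1/4$.*

**Proof.** The $L^2$ bound follows from (S), since the subspace removed is $O(\varepsilon)$-close to the relevant spectral subspace. For data bounded in $X$, the solution $\phi$ is therefore bounded in $H$, and so in $L^\infty$. Since $|F_u+1|\le C\varpi$, we obtain $(1+\Lambda-\varepsilon^2\partial_x^2)\phi=O(\varpi)$. Now apply (K). ∎

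### 3.2. Bounded wavenumbers

Let $m$ be bounded. By Lemma 3.2 we may keep $\lambda$ in a compact set that avoids $5/4$. We separate out the displacement of the stripes by writing
$$
\varphi=hu'+\phi,\qquad \zeta=bhz'+r,\qquad h=\sum_{j\in J}h_j\chi_j,\qquad \phi=Q\phi .
$$
Since $z'''=u'/\varepsilon$, problem (3.1) is exactly
$$
(L-\Lambda)\phi+F_zr-hF_x+\theta_\varepsilon\lambda hF_zz'+\varepsilon^2(h''u'+2h'u'')=\Lambda hu', \tag{3.6}
$$
$$
r''-k^2r=b\left(\varepsilon^{-1}\phi+k^2hz'-h''z'-2h'z''\right). \tag{3.7}
$$
Pair (3.6) with $t_j/\varepsilon$, use (3.5), and integrate the terms containing $F_zr$ and $hF_x$ by parts. This gives
$$
\begin{aligned}
\varepsilon^{-2}\Lambda\|t_j\|^2h_j={}&-\int\chi_j\Big[(F_zz'+F_x)\phi+\tfrac13u^3(ar-h_ja'z)'\Big]d\xi\\
&+O(\varepsilon^{-1}|\lambda||\mathbf h|)+O(\varepsilon)\left(|\mathbf h|+\|\phi\|_X+\|r\|_{\rm Lip}\right).
\end{aligned}\tag{3.8}
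$$
Equations (3.6)–(3.8) do not require $m$ to be bounded.

**Reduction to a matrix.** Prescribe $\mathbf h$ and the values $\zeta_j=\zeta(x_j)$. We first solve the $Q$-component of (3.6) together with (3.7) on each interval cut out by the $x_j$, allowing $r'$ to jump at these points.

Lemma 3.3 gives $\|\phi\|_X\le C(\|r\|_\infty+|\mathbf h|)$. On each interval, the Green's function for (3.7) has Dirichlet conditions at the stripes. It is bounded by $Cd(t)$ at the source point $t$ and has bounded $x$-derivative. The term $\varepsilon^{-1}\phi$ therefore contributes $O(\varepsilon)\|\phi\|_X$ to $r$ and $O(1)\|\phi\|_X$ to $r'$. By contraction there is a unique solution, analytic in $\lambda$, with
$$
\|\phi\|_X+\|r\|_{\rm Lip}\le C(|\boldsymbol\zeta|+|\mathbf h|). \tag{3.9}
$$

The remaining conditions are $\sigma_j[r']_j=0$ and (3.8) divided by $\|t_j\|^2$. They form a square system $\mathcal M_\varepsilon(\lambda)(\boldsymbol\zeta,\mathbf h)=0$, which is real for real $\lambda$. We have only changed unknowns analytically and eliminated an invertible block. These operations preserve algebraic multiplicity [12]. So the eigenvalues are the zeros of $\det\mathcal M_\varepsilon$, with the same multiplicities.

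**The limit of the matrix.** Take any sequence with $\varepsilon\to0$ along which $\lambda$ and $m$ converge. By (3.9), after passing to a subsequence, $r\to\bar r$ uniformly and $\phi(x_j+\varepsilon\xi)\to\Phi_j$ locally uniformly. The weight $\varpi$ justifies passing to the limit in all the integrals below.

By (2.5), the forcing in (3.6) tends to $a_ju_j^2\big(\zeta_j+\theta\lambda h_j\int_0^\xi u_j\big)$. Therefore
$$
\Phi_j=-a_j\zeta_j(L_0-\lambda)^{-1}u_j^2+\lambda h_j\Phi_j^{\rm odd},\qquad b\int\Phi_j=-\frac{E(\lambda)\zeta_j}{\sigma_j},
$$
where $\Phi_j^{\rm odd}$ is odd and exponentially decaying.

By (3.7), the function $\bar\zeta=bh\bar z'+\bar r$ solves (3.2) with $\mathbf h$ replaced by $b\mathbf h$. Since $\bar z''=-1$ away from the stripes,
$$
\bar r(x_j)=\zeta_j-bp_jv_jh_j,\qquad [\bar r']_j=[\bar\zeta']_j,\qquad \{\bar r'\}_j=\{\bar\zeta'\}_j+bh_j .
$$
Integrating (3.7) into the layer gives, for $\pm\xi>0$,
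$$
r'(x_j+\varepsilon\xi)\to\bar r'(x_j^\pm)-b\int_\xi^{\pm\infty}\Phi_j, \tag{3.10}
$$
and this includes the one-sided values at $\xi=0$. Hence $\sigma_j[r']_j\to E(\lambda)\zeta_j-(\mathcal A\boldsymbol\zeta+b\mathcal B\mathbf h)_j$.

In (3.8), the factor $F_zz'+F_x$ tends to the odd function $a_ju_j^2\int_0^\xi u_j$. Its product with $\Phi_j$ has integral $O(|\lambda||\mathbf h|)$. By (3.10), the even part of the limit of $r'$ is $\{\bar r'\}_j+O(|\lambda||\mathbf h|)$. Up to terms of this size, the integral term in (3.8), divided by $\|t_j\|^2$, thus tends to
$$
-\frac{2}{a_jv_j}\Big[a'(x_j)\bar r(x_j)+a_j\{\bar r'\}_j-h_jv_j\big(a''(x_j)+a'(x_j)p_j\big)\Big].
$$
By (3.3), this is $(\mathcal C\boldsymbol\zeta+\mathcal D\mathbf h)_j+m^2h_j+O(|\lambda||\mathbf h|)$. Since the sequence was arbitrary, we have, uniformly,
$$
\mathcal M_\varepsilon=\begin{pmatrix}E(\lambda)I-\mathcal A&-(1+\theta\lambda)\mathcal B\\ -\mathcal C&\varepsilon^{-2}\lambda I-\mathcal D+O(\varepsilon^{-1}|\lambda|)\end{pmatrix}+o(1). \tag{3.11}
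$$

It follows that
$$
\varepsilon^{2n}\det\mathcal M_\varepsilon(\lambda)\to\lambda^n\prod_j\big(E(\lambda)-\eta_j(m_0)\big).
$$
Hurwitz's theorem and Lemmas 3.1 and 3.2 give (I). The positive limiting roots are distinct and simple, so the nearby eigenvalues are real by conjugation symmetry.

If $I-\mathcal A$ is invertible, (3.11) also gives
$$
\det\mathcal M_\varepsilon(\varepsilon^2\mu)\to\det(I-\mathcal A)\det(\mu I-\mathcal Z)
$$
locally uniformly in $\mu$. This accounts for all $n$ small eigenvalues and proves (II).

### 3.3. Large wavenumbers

By Lemma 3.2 it suffices to take $M\le m\le C/\varepsilon$ and $\lambda$ bounded. The Neumann Green's function of $k^2-\partial_x^2$ is
$$
G(x,t)=\frac{\cosh\big(k\min(x,t)\big)\cosh\big(k(1-\max(x,t))\big)}{k\sinh k},
$$
and $m|G|+|\nabla G|\le Ce^{-m|x-t|/2}$. Eliminating $\zeta$ from (3.1) gives
$$
(L-\Lambda-bK)\varphi=0,\qquad K\varphi=\varepsilon^{-1}F_z\int_0^1G(\cdot,t)\varphi(t)\,dt,\qquad \|K\|_{X\to X}\le \frac Cm .
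$$

Suppose first that $\Re\lambda\ge0$ and $|\Lambda-5/4|\ge1/4$. Write $\varphi=hu'+\phi$ as before. Identity (3.5) and an integration by parts in $K$ give $\|(L-bK)(hu')\|_X\le C|\mathbf h|$. For large $M$, Lemma 3.3 yields $\|\phi\|_X\le C|\mathbf h|$, and so $\mathbf h\ne0$.

The bounds on $G$ and (3.7) give $\|r\|_{\rm Lip}\le Cm|\mathbf h|$. Applying (3.8) to the largest component of $\mathbf h$, we find
$$
|\Lambda|\le C(\varepsilon^2m+\varepsilon|\lambda|),
$$
with $C$ independent of $M$. But $\Re\lambda\ge0$ implies $|\Lambda|\ge\max(|\lambda|,\varepsilon^2m^2)$. This is a contradiction for large $M$ and small $\varepsilon$.

Now let $|\Lambda-5/4|\le1/4$. By Lemma 3.3 we can eliminate the component of $\varphi$ orthogonal to the $e_j$, which has relative size $O(\varepsilon+1/m)$. What remains is the $N\times N$ matrix
$$
(\tfrac54-\Lambda)\delta_{ij}-b\langle Ke_j,e_i\rangle+O(\varepsilon+m^{-2}).
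$$
The function $G$ is uniformly Lipschitz, and $G(x_i,x_j)=\delta_{ij}/(2\iota_jm)+O(m^{-2})$. Moreover,
$$
a_ju_j^2=\frac{w^2}{6\iota_j\sigma_j},\qquad \frac{\int_{\mathbb R}w^2\Psi\int_{\mathbb R}\Psi}{\int_{\mathbb R}\Psi^2}=\frac{(45\pi/32)\,\pi}{32/15}=\frac{675\pi^2}{1024},
$$
where the ratio is evaluated with $\Psi$ normalised as $\operatorname{sech}^3(\xi/2)$. Hence
$$
\langle Ke_j,e_i\rangle=\frac{225\pi^2\,\delta_{ij}}{4096\,\iota_j\sigma_jm}+O(\varepsilon+m^{-2}).
$$
The adjustment of the parameters in Proposition 2.1 costs $O(\varepsilon^{1/2}/m)$, which is within this error.

Using $\varepsilon m\le C$ to expand $b$, we can write the matrix as
$$
\operatorname{diag}\left(\tfrac54-\Lambda-c_j/m\right)+O\left(\varepsilon+m^{-2}+|\Lambda-\tfrac54|/m\right).
$$
Multiply the error term by a parameter running from $0$ to $1$. Throughout this homotopy, the zeros of the determinant stay within $O(\varepsilon+m^{-2})$ of the points $5/4-c_j/m$. There are therefore exactly $N$ zeros, and they can be labelled as in (3.4). For $m>2/\varepsilon$ they have $\Re\lambda<0$. This completes the proof of Proposition 3.1. ∎

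For a single stripe the upper edge of the band is sharp. Write (3.1) as
$$
\mathbb L_m(\varphi,\zeta):=\big((L-\varepsilon^2m^2)\varphi+F_z\zeta,\ \varepsilon(\zeta''-m^2\zeta)-\varphi\big)=\lambda\,(\varphi,\ \theta_\varepsilon\varphi+\varepsilon^2\omega\zeta).
$$

**Lemma 3.4.** *Let $N=1$. Then $\lambda_1$ is real and simple, and it has exactly one zero $m_{\rm up}=\sqrt5/(2\varepsilon)+O(1)$ in $[M,2/\varepsilon]$. At this zero, $d\lambda_1/d(\varepsilon^2m^2)=-1+O(\varepsilon)$.*

**Proof.** The eigenvalue is alone in its disc, so it is real and simple. For large $M$, (3.4) shows that it changes sign, and that $\varepsilon^2m^2=5/4+O(\varepsilon)$ at any zero.

At such a zero, let $W_1=(\varphi_1,\zeta_1)$ and $W^*=(\varphi^*,\zeta^*)$ span the kernels of $\mathbb L_m$ and its adjoint. Their second equations give $\|\zeta_1\|_H\le C\varepsilon\|\varphi_1\|$ and $\|\zeta^*\|_H\le C\varepsilon\|\varphi^*\|$. By their first equations and (S), we may normalise so that
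$$
\varphi_1,\ \varphi^*=\chi\Psi+O(\varepsilon),\qquad \zeta_1,\ \zeta^*=O(\varepsilon)\qquad\text{in }H. \tag{3.12}
$$
Differentiating the eigenvalue problem and pairing with $W^*$ gives
$$
\frac{d\lambda_1}{d(\varepsilon^2m^2)}=-\frac{\langle\varphi_1,\varphi^*\rangle+\varepsilon^{-1}\langle\zeta_1,\zeta^*\rangle}{\langle\varphi_1,\varphi^*\rangle+O(\varepsilon)}=-1+O(\varepsilon).
$$
Every zero is a downward crossing, so there is only one. ∎

### 3.4. An interior stripe

For one interior stripe, put
$$
S=m\tanh\big(m(1-x_0)\big)+m\tanh(mx_0),\qquad T=m\tanh\big(m(1-x_0)\big)-m\tanh(mx_0).
$$
Solving (3.2) gives $[\bar\zeta']=-S\zeta-Th/2$ and $\{\bar\zeta'\}=-T\zeta/2-Sh/4$. Thus
$$
\mathcal A=\sigma S,\qquad \mathcal B=\frac{\sigma T}2,\qquad \mathcal C=\frac{T+2p}\sigma,\qquad \mathcal D=Z_0-m^2+\frac S{2\sigma}.
$$
The root $m_{\rm low}$ of $\sigma S=1$ is the NLEP threshold of [1], where $1/S$ is denoted by $G^0$. Away from this root, the zigzag eigenvalue is $\varepsilon^2(Z(m)+o(1))$, with
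$$
Z(m)=Z_0-m^2+\frac{S}{2\sigma}+\frac{T(T+2p)}{2(1-\sigma S)}. \tag{3.13}
$$

The last term vanishes for a centred stripe. If $p\ne0$, however, (2.3) shows that $T$ and $p$ have the same sign for $m>0$. Then $Z\to+\infty$ as $m\uparrow m_{\rm low}$, and $Z\to-\infty$ as $m\downarrow m_{\rm low}$. Since $Z$ is otherwise analytic and tends to $-\infty$ at infinity, it has finitely many zeros.

If also $Z(0)=Z_0<0$, there is a zero in $(0,m_{\rm low})$. Let $m_{\rm zig}$ be the largest such zero.

**Proposition 3.2.** *Consider one interior stripe with $\alpha'(x_0)\ne0$ and $Z_0<0$. For each $\delta>0$ and all sufficiently small $\varepsilon$, the following hold.*

*(I) There is a real positive eigenvalue whenever $m_{\rm zig}+\delta\le m<m_{\rm up}$.*

*(II) Let $0\le m<m_{\rm up}$ be at distance at least $\delta$ from the zeros of $Z$. Then no eigenvalue lies on the imaginary axis. The number of unstable eigenvalues is $1$ at $m=m_{\rm low}$, and otherwise it is*
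$$
\mathbf 1_{\{m>m_{\rm low}\}}+\mathbf 1_{\{Z(m)>0\}} .
$$

*Moreover, take $\alpha=e^{-\nu x}$ and let $k_2\to\infty$ in the limiting formula (3.13). Then $\sigma\to0$, $m_{\rm zig}$ is eventually the only zero below $m_{\rm low}$, and*
$$
m_{\rm low}\sim\frac1{2\sigma}\to\infty,\qquad m_{\rm zig}\to m_\infty,\qquad m_\infty\tanh\frac{m_\infty}2=2 .
$$
*For each fixed $t\in(1/2,1)$ and large $k_2$, the wavenumber $m=t/\sigma$ carries two unstable eigenvalues.*

**Proof.** For large $m$, claims (I) and (II) follow from Proposition 3.1(III) and Lemma 3.4. For bounded $m$ it suffices to consider sequences $m\to m_0$. If $m_0\ne m_{\rm low}$, Proposition 3.1(I) and (II) apply directly.

Let $m\to m_{\rm low}$. Exactly two eigenvalues tend to zero, and all others have negative real part. By (3.11),
$$
\det\mathcal M_\varepsilon(0)\to-\mathcal B\mathcal C=-\tfrac12T(T+2p)<0 .
$$
For small fixed $\delta_1>0$, on the other hand, $E'(0)>0$ gives
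$$
\varepsilon^2\det\mathcal M_\varepsilon(\pm\delta_1)\to\pm\delta_1\big(E(\pm\delta_1)-1\big)>0 .
$$
The two eigenvalues are therefore real and of opposite signs. This agrees with the stated count on both sides of $m_{\rm low}$.

For the exponential profile, $p=\nu$, $\sigma=6\beta\gamma D_0e^{\nu x_0}$ and $x_0=\frac12-\nu\sigma$. As $\gamma\to0$ we obtain $\sigma\to0$, $m_{\rm low}\sim1/(2\sigma)$, and
$$
\sigma Z\to m\tanh(m/2)-2\quad\text{in }C^1[0,6].
$$
The limit has one simple zero, $m_\infty\approx2.40$. For $6\le m<m_{\rm low}$ and small $\sigma$ we have $1.9m\le S<1/\sigma$. Dropping the positive last term of (3.13) gives
$$
\sigma Z\ge0.95m-\frac m{1.9}-2-2\nu^2\sigma>0 .
$$
This proves the assertions about $m_{\rm zig}$. Finally, $\sigma^2Z(t/\sigma)\to t-t^2>0$ for $1/2<t<1$, so (II) gives two unstable eigenvalues. ∎

Thus $m_{\rm low}$ marks an avoided crossing. The unstable eigenvalue changes character there, from slow bending to fast breakup, while remaining positive.

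### 3.5. A boundary stripe

For one boundary stripe, $n=0$ and $\eta_1=\sigma m\tanh m$. There is no bending mode. By Proposition 3.1, the lower edge of the band converges to the root of
$$
m\tanh m=\frac{\alpha(0)}{3\beta\gamma D_0},
$$
and there is exactly one unstable eigenvalue inside the band. In this case the NLEP prediction of [1] holds for the full system.

## 4. Stripes into spots

### 4.1. The most unstable mode

**Proposition 4.1.** *Fix $\ell>0$, consider any $N$-stripe state from Proposition 2.1, and put $c=\min_jc_j$. As $\varepsilon\to0$, the linearisation on the rectangle has $N\sqrt5\,\ell/(2\pi\varepsilon)+O(1)$ unstable eigenvalues. Their largest real part is*
$$
\frac54-3\left(\frac{c\,\varepsilon}{2}\right)^{2/3}+O(\varepsilon),
$$
*and every wavenumber at which it is attained satisfies*
$$
m^*=\left(\frac c2\right)^{1/3}\varepsilon^{-2/3}\left(1+O(\varepsilon^{1/6})\right).
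$$

**Proof.** The finitely many admissible $m\le M$ contribute $O(1)$ unstable eigenvalues, with real parts bounded away from $5/4$. The count then follows from (3.4).

Take $M$ so large that the $O(m^{-2})$ error in (3.4) is at most $c/(2m)$. Comparison with an admissible wavenumber of order $\varepsilon^{-2/3}$ shows that every maximiser has that order. Writing $m=t(c/2)^{1/3}\varepsilon^{-2/3}$, we obtain
$$
\max_j\Re\lambda_j=\frac54-\left(\frac{c\,\varepsilon}2\right)^{2/3}\left(t^2+\frac2t\right)+O(\varepsilon).
$$
The function $t^2+2/t$ has a unique, non-degenerate minimum $3$ at $t=1$. The admissible values of $t$ have spacing $O(\varepsilon^{2/3})$. Both estimates follow. ∎

The fastest mode has $m^*\ell/(2\pi)$ crests, where a crest on a side wall counts as one half. For a boundary stripe $c$ is proportional to $1/\gamma$, so this number grows like $k_2^{1/3}$. This quantifies the increase with auxin level anticipated in [1].

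### 4.2. The critical width

Stability therefore requires a narrow cell, as it does for the Gierer–Meinhardt system [5, 6]. The bifurcation at the critical width is related to that of the scalar equation $\Delta W-W+W^2=0$ on a strip [13, 14]. For an interior stripe we must also control a displacement produced by the nearly neutral zigzag mode.

**Proposition 4.2.** *Consider one boundary stripe, or one interior stripe with $Z_0<0$. For small $\varepsilon$, put*
$$
\ell_c=\frac{\pi}{m_{\rm up}}=\frac{2\pi}{\sqrt5}\,\varepsilon+O(\varepsilon^2).
$$
*The stripe is asymptotically stable for (1.1) when $\ell<\ell_c$, and unstable for every $\ell>\ell_c$. At $\ell_c$ it undergoes a supercritical pitchfork bifurcation. For $\ell$ slightly above $\ell_c$, there are two asymptotically stable, $y$-dependent steady states near the stripe, exchanged by $y\mapsto\ell-y$.*

**Proof.** The mode $m=0$ is stable by Proposition 3.1, since $\eta_1(0)=0$ and, in the interior case, $Z(0)<0$. If $\ell<\ell_c$, all other admissible wavenumbers exceed $m_{\rm up}$. If $\ell>\ell_c$, one of them lies in $[m_{\rm up}/2,m_{\rm up})$. The principle of linearised stability [15] gives the first assertion.

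At $\ell_c$, zero is a simple eigenvalue, it crosses transversally, and the remaining spectrum is stable. The Crandall–Rabinowitz theorems [16] give a smooth bifurcating branch, which is a pitchfork by reflection symmetry. They also give its stability, provided that it bends non-degenerately towards $\ell>\ell_c$. We now verify this.

Put $m=\pi/\ell$ and $\hat y=my$. The branch has the expansion
$$
(u,z)+tW_1\cos\hat y+t^2(W_0+W_2\cos2\hat y)+O(t^3),\qquad \varepsilon^2m^2=\varepsilon^2m_{\rm up}^2+\Gamma t^2+O(t^4),
$$
and we need $\Gamma<0$. Let $\mathcal Q$ be the second derivative of $F$ with respect to $(u,z)$, and put $f=\frac14\mathcal Q(W_1,W_1)$. At order $t^2$,
$$
\mathbb L_0W_0=\mathbb L_{2m_{\rm up}}W_2=(-f,0).
$$
At order $t^3$ we pair with $W^*$. Using (3.12) and $F_{uuu}=O(\varepsilon)$, we get
$$
\Gamma\left(\textstyle\int\Psi^2+O(\varepsilon)\right)=\left\langle\mathcal Q\left(W_1,W_0+\tfrac12W_2\right),\varphi^*\right\rangle+O(\varepsilon). \tag{4.1}
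$$

Let $A=a(x_0)z(x_0)$. By (3.12), $f$ is bounded in $X$ and equals $\frac12A\Psi^2+O(\varepsilon)$ in $L^2$. Since $4\varepsilon^2m_{\rm up}^2\to5$,
$$
\langle\mathcal Q(W_1,W_2),\varphi^*\rangle\to A^2\int\Psi^2(5-L_0)^{-1}\Psi^2 . \tag{4.2}
$$

For $W_0=(hu'+\phi,\ hz'+r)$ we use the reduction of §3.2 at $\lambda=m=0$, with $f$ added to the left of (3.6). Here $h=0$ for a boundary stripe. For an interior stripe, the extra term in (3.8) is $\langle f,\chi u'\rangle$. It is $O(1)$, because $f$ is even and $\varepsilon\chi u'$ is odd up to $O(\varepsilon)$. The limit of $\mathcal M_\varepsilon(0)$ has determinant $1$ in the boundary case and $-Z_0$ in the interior case. Hence $h$, $\|\phi\|_X$ and $\|r\|_{\rm Lip}$ are bounded.

Along a subsequence, let $B=\lim(ar-ha'z)(x_0)$. The inner limit $\Phi$ of $\phi$ satisfies $L_0\Phi=-Bw^2/A^2-\frac12A\Psi^2$, so
$$
\Phi=-\frac{Bw}{A^2}-\frac A2L_0^{-1}\Psi^2 .
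$$
The displacement contributes
$$
\mathcal Q\big(W_1,(hu',hz')\big)=h\left[(F_u)'\varphi_1+(F_z)'\zeta_1\right]-h\left[F_{ux}\varphi_1+F_{zx}\zeta_1\right].
$$
To estimate the first term, differentiate $\mathbb L_mW_1=0$ in $x$ and use $\langle\mathbb L_m(hW_1'),W^*\rangle=0$. This shows that its pairing with $\varphi^*$ equals
$$
\varepsilon^2\langle h''\varphi_1'+2h'\varphi_1'',\varphi^*\rangle+\varepsilon\langle h''\zeta_1'+2h'\zeta_1'',\zeta^*\rangle,
$$
which is $O(\varepsilon)$ by (3.12). Consequently
$$
\langle\mathcal Q(W_1,W_0),\varphi^*\rangle\to\int\Psi^2\Big(2A\Phi+\frac{2Bw}{A}\Big)=-A^2\int\Psi^2L_0^{-1}\Psi^2 . \tag{4.3}
$$
The constant $B$ has cancelled, so the limit does not depend on the subsequence.

Finally, $\Psi^2=w^3$, and direct differentiation gives $L_0^{-1}w^3=\frac34(3w-w^2)$. Since $w\le3/2$ and $\|(5-L_0)^{-1}\|=4/15$,
$$
\int\Psi^2L_0^{-1}\Psi^2\ge\frac98\int w^4,\qquad \frac12\int\Psi^2(5-L_0)^{-1}\Psi^2\le\frac2{15}\int w^6\le\frac3{10}\int w^4 .
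$$
Substitution in (4.1)–(4.3) shows that $\Gamma<0$ for small $\varepsilon$. ∎

## 5. Conclusions

We have determined the transverse instabilities of stripes in the full root hair model. The NLEP of [1] gives the correct fast growth rates, and for a boundary stripe it gives the correct band. For an interior stripe, the gradient that moves the stripe off centre also couples its position to its amplitude. Bending then sets in below the NLEP threshold. In a wide cell these additional modes grow slowly, and breakup at wavenumbers of order $\varepsilon^{-2/3}$ is still the fastest linear process.

In biological terms, a single band of active ROP is stable only if the cell is narrower than about $2\pi/\sqrt5$ diffusion lengths of the active form. To leading order this width does not depend on auxin. Just beyond it, the band begins to concentrate continuously towards one side of the cell.

All our results concern the limit $\varepsilon\to0$ at fixed kinetic parameters, and several questions remain open. We have proved that $Z$ has only one zero below $m_{\rm low}$ just for the exponential profile at high auxin levels. Proposition 4.1 counts the crests of the fastest linear mode, which need not equal the number of spots that survive. The branch in Proposition 4.2 is local, and its continuation to a fully localised spot has not been established here.

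## References

1. V. F. Breña-Medina, D. Avitabile, A. R. Champneys and M. J. Ward, *Stripe to spot transition in a plant root hair initiation model*, SIAM J. Appl. Math. 75 (2015); arXiv:1403.5318.
2. R. J. H. Payne and C. S. Grierson, *A theoretical model for ROP localisation by auxin in Arabidopsis root hair cells*, PLoS ONE 4 (2009), e8337.
3. V. F. Breña-Medina, A. R. Champneys, C. Grierson and M. J. Ward, *Mathematical modeling of plant root hair initiation: dynamics of localized patches*, SIAM J. Appl. Dyn. Syst. 13 (2014).
4. D. Avitabile, V. F. Breña-Medina and M. J. Ward, *Spot dynamics in a reaction-diffusion model of plant root hair initiation*, SIAM J. Appl. Math. 78 (2018); arXiv:1703.02608.
5. A. Doelman and H. van der Ploeg, *Homoclinic stripe patterns*, SIAM J. Appl. Dyn. Syst. 1 (2002).
6. T. Kolokolnikov, W. Sun, M. J. Ward and J. Wei, *The stability of a stripe for the Gierer–Meinhardt model and the effect of saturation*, SIAM J. Appl. Dyn. Syst. 5 (2006).
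7. T. Kolokolnikov, M. J. Ward, J. Tzou and J. Wei, *Stabilizing a homoclinic stripe*, Phil. Trans. R. Soc. A 376 (2018).
8. I. Moyles, W. H. Tse and M. J. Ward, *Explicitly solvable nonlocal eigenvalue problems and the stability of localized stripes in reaction-diffusion systems*, Stud. Appl. Math. 136 (2016).
9. D. Iron, J. Wei and M. Winter, *Stability analysis of Turing patterns generated by the Schnakenberg model*, J. Math. Biol. 49 (2004).
10. Y. Ishii and K. Kurata, *Existence and stability of one-peak symmetric stationary solutions for the Schnakenberg model with heterogeneity*, Discrete Contin. Dyn. Syst. 39 (2019).
11. M. J. Ward and J. Wei, *Hopf bifurcations and oscillatory instabilities of spike solutions for the one-dimensional Gierer–Meinhardt model*, J. Nonlinear Sci. 13 (2003).
12. I. C. Gohberg and E. I. Sigal, *An operator generalization of the logarithmic residue theorem and the theorem of Rouché*, Math. USSR-Sb. 13 (1971).
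13. E. N. Dancer, *New solutions of equations on $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001).
14. D. E. Pelinovsky, *Normal form for transverse instability of the line soliton with a nearly critical speed of propagation*, arXiv:1706.00064.
15. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
16. M. G. Crandall and P. H. Rabinowitz, *Bifurcation, perturbation of simple eigenvalues, and linearized stability*, Arch. Rational Mech. Anal. 52 (1973).
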